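\documentclass[twoside]{amsart}
\usepackage{amssymb}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\bf {\Large ON THE INDEX OF INTERSECTIONS\\[2pt] OF SPHERICAL SUBALGEBRAS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
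\end{center}

\renewcommand{\thefootnote}{}
\footnote{{\em Keywords:} Semisimple Lie algebras $-$ Spherical subalgebras $-$
Seaweed subalgebras $-$ Index $-$ Frobenius Lie algebras.

{\em Math. classification:} 17B05 $-$ 17B20 $-$ 14M27.}
\bigskip

{\small {\sc Abstract.}~We bound the index of the intersection of any two
algebraic subalgebras in general position in a semisimple Lie algebra $\g$. The
bound depends only on Kostant cascades and on the weight lattices and
complexities of the two homogeneous spaces. It follows that the index of an
algebraic subalgebra is at most the rank of $\g$ plus its complexity. It also
follows that the bound by the rank, known for seaweed subalgebras, holds for the
general intersection of any two spherical subalgebras. We then prove that our
bound is an exact formula whenever both subalgebras are parabolically induced
from symmetric subalgebras. The case of two parabolic subalgebras is the formula
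conjectured by P.~Tauvel and R.W.T.~Yu in [18] and proved by A.~Joseph in [9].
Lastly, we show that a quasi-Frobenius subalgebra of $\mathfrak{sp}_{2n}$ has
dimension at most $n(n+1)$, which settles in type $C$ a conjecture of
D.~Panyushev stated in [16].}

\bigskip

{\bf 1.~Notation and background}

\bigskip

{\bf 1.1.}~The base field $\Bbbk$ is algebraically closed of characteristic
zero. Our general reference is [19].

Let $\fa$ be a finite-dimensional Lie algebra and $f\in\fa^{*}$. We write
$\fa^{(f)}$ for the kernel of the alternating form $\Phi_{f}(X,Y)=f([X,Y])$. The
index $\chi(\fa)$ is the least value of $\dim\fa^{(f)}$. Two elementary facts
will be used.

a) In the variety of subalgebras of given dimension of a Lie algebra, the
condition $\chi\geqslant m$ is closed.

b) Let $\fc$ be a subalgebra of codimension $j$ in $\fa$. The orthogonal of $\fc$
for $\Phi_{f}$ contains $\fc^{(f|\fc)}$ and has dimension
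$j+\dim(\fc\cap\fa^{(f)})$. Hence
$$
\dim\fc^{(f|\fc)}\leqslant j+\dim(\fc\cap\fa^{(f)})\ ,\quad
\chi(\fc)\leqslant\chi(\fa)+j .
$$

\medskip

{\bf 1.2.}~Throughout, $\g$ is a semisimple Lie algebra of rank $\ell$, with
adjoint group $G$ and Killing form $\kappa$. We fix a maximal torus $H$ of $G$
with Lie algebra $\h$, and we identify $\h^{*}$ with $\h$ by means of $\kappa$.
The symbol $\perp$ refers to $\kappa$. Let $R$ be the root system, $\Pi$ a base,
and $R_{\pm}$ the sets of positive and negative roots. For $Q\subset R$, let
$\g^{Q}$ be the sum of the root spaces $\g^{\alpha}=\Bbbk X_{\alpha}$,
$\alpha\in Q$. We put $\fn_{\pm}=\g^{R_{\pm}}$ and $\fb_{\pm}=\h\oplus\fn_{\pm}$,
and we denote by $B_{\pm}$ the corresponding Borel subgroups.

For $S\subset\Pi$, let $R^{S}$ be the root system spanned by $S$, and let
$R_{\pm}^{S}=R^{S}\cap R_{\pm}$. The parabolic subalgebra
$\fp_{S}=\fb_{+}\oplus\g^{R_{-}^{S}}$ has Levi factor $\fl_{S}=\h\oplus\g^{R^{S}}$
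and nilpotent radical $\fu_{S}$. We put $\fs_{S}=[\fl_{S},\fl_{S}]$. The longest
element of the Weyl group of $R^{S}$ is written $w_{S}$, and $w_{0}=w_{\Pi}$.

\medskip

{\bf 1.3.}~Let $(\varepsilon_{K})_{K\in\mathcal{K}(S)}$ be the Kostant cascade of
$S$. One obtains it by taking the highest root of each irreducible component of
$R^{S}$, and repeating the operation on the roots orthogonal to those already
chosen. The $\varepsilon_{K}$ are pairwise orthogonal, and $w_{S}$ is the product
of the reflections that they define ([8], [11]). Their span $E_{S}$ is therefore
the $(-1)$-eigenspace of $w_{S}$, and $\dim E_{S}=\card\mathcal{K}(S)$.

\medskip

{\bf 1.4.}~Let $F,F'$ be subspaces of $\h$ spanned by rational combinations of
roots. We set
$$
d(F,F')=\ell+\dim F+\dim F'-2\dim(F+F').
$$
Let $\sigma_{F}$ be the involution of $\h$ equal to $-1$ on $F$ and to $1$ on
$F^{\perp}$. The equality $\sigma_{F}X=\sigma_{F'}X$ says that $X$ has the same
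orthogonal projection on $F$ and on $F'$. So
$\ker(\sigma_{F}-\sigma_{F'})=(F\cap F')\oplus(F+F')^{\perp}$, and
$$
d(F,F')=\dim\ker(\sigma_{F}-\sigma_{F'})\leqslant\ell .
$$

\medskip

{\bf 1.5.}~For $S,T\subset\Pi$, consider the seaweed subalgebra ([3], [14])
$$
\g_{S,T}=\h\oplus\g^{R_{+}^{S}}\oplus\g^{R_{-}^{T}} .
$$
It is the intersection of two parabolic subalgebras in general position. Tauvel
and Yu proved in [18] that $\chi(\g_{S,T})\leqslant d(E_{S},E_{T})$, and hence
that $\chi(\g_{S,T})\leqslant\ell$, as Panyushev had conjectured in [14]. They
conjectured that the first inequality is an equality. Joseph proved this in [9]
by constructing semi-invariants.

We shall not use Joseph's theorem, but we need the following step of [18] (Lemma
3.8 and the remark after it, in the numbering of the arXiv version). Write
$\g_{S,T}=\h\oplus\fe\oplus\fv$, where $\fe$ is the sum of the root spaces of the
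roots $\varepsilon_{K}$, $K\in\mathcal{K}(S)$, and $-\varepsilon_{L}$,
$L\in\mathcal{K}(T)$, and where $\fv$ is the sum of the remaining root spaces.

\medskip

{\bf Lemma.}~{\em There is a linear form $f$ on $\g_{S,T}$ which vanishes on
$\h\oplus\fv$, is nonzero on each root space contained in $\fe$, and is such that
$\Phi_{f}$ is nondegenerate on $\fv$.}

\bigskip

{\bf 2.~Initial subalgebras}

\bigskip

{\bf 2.1.}~Fix a one-parameter subgroup $\rho$ of $H$ which is positive on
$R_{+}$ and separates the weights of the exterior algebra of $\g$. The initial
term of a nonzero vector in a $G$-module is its nonzero component of largest
$\rho$-weight.

For a subspace $\fa$ of $\g$, let $\ini(\fa)$ be the span of the initial terms of
the elements of $\fa$. It is the limit of $\rho(t)\fa$ in the Grassmannian as
$t\to\infty$. Its Pl\"ucker vector is the initial term of the Pl\"ucker vector of
$\fa$. In particular $\ini(\fa)$ is $H$-stable, and it is a subalgebra if $\fa$
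is one.

\medskip

{\bf 2.2.~Proposition.}~{\em Let $\fa$ be a subalgebra of $\g$. There are a
nonempty open subset $\Omega$ of $G$, a subset $S$ of $\Pi$ and an integer $c$
such that the following hold for all $\gamma\in\Omega$.

{\em (i)} The subalgebra $\ini(\gamma\fa)$ is an ideal of $\fp_{S}$ containing
$\fs_{S}$. It has the form $\h_{0}\oplus\g^{R^{S}}\oplus\fu'$, where
$\h_{0}\subset\h$ and where $\fu'$ has codimension $c$ in $\fu_{S}$.

{\em (ii)} The codimension of $\gamma\fa+\fb_{-}$ in $\g$ is $c$.

{\em (iii)} If $\fa$ is algebraic, then $\h_{0}$ is the Lie algebra of a subtorus
of $H$, and does not depend on $\gamma$.}

\smallskip

{\em Proof.}~(i) Let $v$ be a Pl\"ucker vector of $\fa$, let $M$ be the span of
$Gv$, and let $\lambda$ be the weight of $M$ on which $\rho$ is largest. The
weight space $M_{\lambda}$ is annihilated by $\fn_{+}$. Let $\Omega$ be the set
of $\gamma$ for which $\gamma v$ has a nonzero component in $M_{\lambda}$. It is
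open and nonempty.

For $\gamma\in\Omega$, this component is a Pl\"ucker vector of
$\fa_{0}=\ini(\gamma\fa)$, so $\fa_{0}$ is $B_{+}$-stable. Then $\fa_{0}+\fb_{+}$
is a subalgebra, equal to $\fp_{S}$ for some $S$, and $\fa_{0}$ is an ideal of
it. This ideal contains $\g^{R_{-}^{S}}$, hence $\fs_{S}$, and so it has the
stated form. The map $\gamma\mapsto\ini(\gamma\fa)$ is a morphism from the
irreducible variety $\Omega$ to the variety of $H$-stable subspaces. So the set
of roots occurring in $\fa_{0}$ is constant, and with it $S$ and $c$.

(ii) An element of $\g$ lies in $\fb_{-}$ if and only if its initial term does.
Hence $\gamma\fa\cap\fb_{-}$ and $\fa_{0}\cap\fb_{-}$ have the same dimension. So
$\gamma\fa+\fb_{-}$ has the same codimension as $\fa_{0}+\fb_{-}$, which is $c$.

(iii) The space $\h_{0}$ is the image of $\gamma\fa\cap\fb_{-}$ in
$\fb_{-}/\fn_{-}=\h$. If $\fa$ is algebraic, it is thus the Lie algebra of a
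subtorus, hence a $\mathbb{Q}$-rational point of a Grassmannian of $\h$. A
morphism on an irreducible $\Bbbk$-variety which takes only $\mathbb{Q}$-rational
values is constant. \qed

\medskip

{\bf 2.3.~Definition.}~{\em Let $\fa$ be an algebraic subalgebra of $\g$. With
the notation of 2.2, we put
$$
S(\fa)=S\ ,\quad c(\fa)=c\ ,\quad V(\fa)=\h\cap\h_{0}^{\perp}\ ,\quad
F(\fa)=E_{S}\oplus V(\fa).
$$
The integer $c(\fa)$ is the complexity of $\fa$. We say that $\fa$ is spherical
if $c(\fa)=0$.}

\medskip

The last sum is orthogonal, since $E_{S}\subset\h\cap\fs_{S}\subset\h_{0}$. These
data depend only on the conjugacy class of $\fa$.

\medskip

{\bf Remark.}~Let $A$ be the connected subgroup of $G$ with Lie algebra $\fa$.
The objects $S(\fa)$, $V(\fa)$ and $c(\fa)$ are classical invariants of $G/A$
(see [10]). The space $V(\fa)$ is spanned by the weights of the
$B_{-}$-semi-invariant rational functions, and $c(\fa)$ is the codimension of a
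general $B_{-}$-orbit. Proposition 2.2 is a Lie algebra form of the
horospherical contraction of Popov [17] (see also Brion [1]). Its proof is the
usual argument for generic initial ideals, which goes back to Galligo [7].

\medskip

{\bf 2.4.~Definition.}~{\em An algebraic subalgebra $\fa$ of $\g$ is called
induced-symmetric if
$$
\fa=\fl^{\theta}\oplus\fu ,
$$
where $\fl\oplus\fu$ is a Levi decomposition of a parabolic subalgebra of $\g$,
and where $\theta$ is an automorphism of $\fl$ which preserves $\kappa|\fl$ and
satisfies $\theta^{2}=1$.}

\medskip

This class contains the parabolic subalgebras ($\theta=1$) and the symmetric
subalgebras ($\fl=\g$). It also contains all the algebraic subalgebras containing
$\fn_{+}$, for which $\theta$ is trivial on $[\fl,\fl]$.

\medskip

{\bf 2.5.}~Let $\fa=\fl^{\theta}\oplus\fu$ be induced-symmetric. Choose a Cartan
subspace $V$ of the $(-1)$-eigenspace of $\theta$, and a Cartan subalgebra of
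$\fl$ containing $V$. Order the roots of $\fl$ so that the sign of a root which
is nonzero on $V$ is determined by its restriction to $V$, as in the Iwasawa
decomposition ([19], chapter 37). After conjugation by $G$, we may then assume
the following, for suitable $S\subset P\subset\Pi$.

a) We have $\fl=\fl_{P}$ and $\fu=\fu_{P}$. The space $\h$ is $\theta$-stable,
and $V$ is the $(-1)$-eigenspace of $\theta$ in $\h$.

b) The roots of $\fl$ which vanish on $V$ are those of $R^{S}$, and $\theta$ is
the identity on $\fs_{S}$.

c) The involution $\theta$ exchanges $R_{+}^{P}\setminus R^{S}$ and
$R_{-}^{P}\setminus R^{S}$.

\medskip

{\bf Lemma.}~{\em The subalgebra $\fa$ is spherical, and we have $S(\fa)=S$ and
$V(\fa)=V$. The involution $\sigma_{F(\fa)}$ is the restriction of $w_{S}\theta$
to $\h$. It maps $R_{+}^{P}$ onto $R_{-}^{P}$.}

\smallskip

{\em Proof.}~The space $\fa$ is spanned by $\h^{\theta}$, $\g^{R^{S}}$, $\fu_{P}$
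and the vectors $X_{\alpha}+\theta X_{\alpha}$, $\alpha\in R_{+}^{P}\setminus
R^{S}$. By c), we get
$$
\ini(\fa)=\h^{\theta}\oplus\g^{R^{S}}\oplus\fu_{S}\ ,\quad\fa+\fb_{-}=\g .
$$
Thus $B_{-}A$ is open in $G$ and meets $\Omega$. The action of $B_{-}$ changes
the initial term of a Pl\"ucker vector only by a scalar, so
$\ini(\gamma\fa)=\ini(\fa)$ for $\gamma\in B_{-}A$. This proves the first
sentence.

On $\h$, the involutions $w_{S}$ and $\theta$ are $\sigma_{E_{S}}$ and
$\sigma_{V}$. As $E_{S}$ and $V$ are orthogonal, their product is
$\sigma_{F(\fa)}$. The last assertion follows from b) and c), because $w_{S}$
maps $R_{+}^{S}$ onto $R_{-}^{S}$ and preserves $R_{-}^{P}\setminus R^{S}$. \qed

\bigskip

{\bf 3.~An upper bound for the index}

\bigskip

{\bf 3.1.}~Let $\fa_{1},\fa_{2}$ be algebraic subalgebras of $\g$. Let
$\delta(\fa_{1},\fa_{2})$ be the least codimension of $\fa_{1}+\gamma\fa_{2}$ in
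$\g$, for $\gamma\in G$. It is attained on a dense open subset of $G$. By 1.1 a),
the index of $\fa_{1}\cap\gamma\fa_{2}$ is constant on a smaller dense open
subset $U$, and we denote its value there by $\chi(\fa_{1},\fa_{2})$. We say that
$\gamma_{1}\fa_{1}$ and $\gamma_{2}\fa_{2}$ are in general position if
$\gamma_{1}^{-1}\gamma_{2}\in U$. Finally, we put
$$
D(\fa_{1},\fa_{2})=d\big(F(\fa_{1}),w_{0}F(\fa_{2})\big).
$$

\medskip

{\bf 3.2.~Lemma.}~{\em Let $S,T\subset\Pi$, let $W$ be a subspace of $\h$, and
let $\h'=\h\cap W^{\perp}$. Assume that
$\fr=\h'\oplus\g^{R_{+}^{S}}\oplus\g^{R_{-}^{T}}$ is a subalgebra of $\g$. Then
$$
\chi(\fr)\leqslant\ell+\dim W+\dim E_{S}+\dim E_{T}-2\dim(W+E_{S}+E_{T}).
$$}

{\em Proof.}~Write $\fr=\h'\oplus\fe\oplus\fv$, and take $f$ as in Lemma 1.5. For
$X\in\h'$ we have $\Phi_{f}(X,X_{\alpha})=\alpha(X)f(X_{\alpha})$. So $\h'$ is
orthogonal to $\h'\oplus\fv$ for $\Phi_{f}$, and the pairing between $\h'$ and
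$\fe$ has rank
$$
m=\dim(W+E_{S}+E_{T})-\dim W .
$$
Choose subspaces $\h''\subset\h'$ and $\fe''\subset\fe$ of dimension $m$ which
are in duality for this pairing.

Let $X+Y+Z$ be in the kernel of the restriction of $\Phi_{f}$ to
$\h''\oplus\fe''\oplus\fv$. Pairing with $\h''$ gives $Y=0$. Pairing with $\fv$
then gives $Z=0$, and pairing with $\fe''$ gives $X=0$. Thus $\Phi_{f}$ has rank
at least $2m+\dim\fv$ on $\fr$, and
$$
\chi(\fr)\leqslant\dim\h'+\dim\fe-2m .
$$
It remains to note that $\dim\h'=\ell-\dim W$ and $\dim\fe=\dim E_{S}+\dim
E_{T}$. \qed

\medskip

{\bf 3.3.~Theorem.}~{\em For any algebraic subalgebras $\fa_{1},\fa_{2}$ of $\g$,
we have
$$
\chi(\fa_{1},\fa_{2})+\delta(\fa_{1},\fa_{2})\leqslant
D(\fa_{1},\fa_{2})+c(\fa_{1})+c(\fa_{2}).
$$}

{\em Proof.}~Write $\delta$ and $D$ for short, and put
$$
T=S(\fa_{1})\ ,\quad V_{1}=V(\fa_{1})\ ,\quad S=-w_{0}S(\fa_{2})\ ,\quad
V_{2}=w_{0}V(\fa_{2}).
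$$
Then $F(\fa_{1})=E_{T}\oplus V_{1}$ and $w_{0}F(\fa_{2})=E_{S}\oplus V_{2}$.
Consider the subalgebras
$$
\widehat{\fa}_{1}=(\h\cap V_{1}^{\perp})\oplus\fn_{+}\oplus\g^{R_{-}^{T}}\ ,\quad
\widehat{\fa}_{2}=(\h\cap V_{2}^{\perp})\oplus\fn_{-}\oplus\g^{R_{+}^{S}} .
$$
By 2.2, the closure of the orbit $G\fa_{i}$ in the Grassmannian contains a
subalgebra $\fa_{i}'$ of codimension $c(\fa_{i})$ in $\widehat{\fa}_{i}$. For
$i=2$, one conjugates the initial subalgebra by a representative of $w_{0}$.

Let $Z$ be the closure, in a product of three Grassmannians, of the set of
triples
$$
(\gamma_{1}\fa_{1},\ \gamma_{2}\fa_{2},\ \gamma_{1}\fa_{1}\cap\gamma_{2}\fa_{2})
$$
whose first two terms are in general position. Grassmannians are complete, so $Z$
projects onto $\overline{G\fa_{1}}\times\overline{G\fa_{2}}$. Hence $Z$ contains
a triple $(\fa_{1}',\fa_{2}',\fq_{0})$. The space $\fq_{0}$ is a subalgebra of
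$\fr=\widehat{\fa}_{1}\cap\widehat{\fa}_{2}$, and by 1.1 a) we have
$$
\chi(\fa_{1},\fa_{2})\leqslant\chi(\fq_{0})\ ,\quad
\dim\fq_{0}=\dim\fa_{1}+\dim\fa_{2}-\dim\g+\delta .
$$

Put $e=\dim(V_{1}\cap V_{2})$. This is the codimension of
$\widehat{\fa}_{1}+\widehat{\fa}_{2}$ in $\g$, and therefore
$$
\dim\fr-\dim\fq_{0}=c(\fa_{1})+c(\fa_{2})+e-\delta .
$$
Lemma 3.2 applies to $\fr$ with $W=V_{1}+V_{2}$. Since $\dim W=\dim V_{1}+\dim
V_{2}-e$, it gives $\chi(\fr)\leqslant D-e$. By 1.1 b), we conclude that
$$
\chi(\fq_{0})\leqslant(D-e)+\big(c(\fa_{1})+c(\fa_{2})+e-\delta\big),
$$
as required. \qed

\medskip

{\bf 3.4.~Corollary.}~{\em {\em (i)} Every algebraic subalgebra $\fa$ of $\g$
satisfies
$$
\chi(\fa)\leqslant d\big(F(\fa),E_{\Pi}\big)+c(\fa)\leqslant\ell+c(\fa).
$$

{\em (ii)} The intersection of two spherical subalgebras of $\g$ in general
position has index at most $\ell$. In particular, so does every spherical
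subalgebra.}

\smallskip

{\em Proof.}~For (i), take $\fa_{2}=\g$. Then $\delta=0$, $c(\g)=0$ and
$F(\g)=E_{\Pi}=w_{0}E_{\Pi}$. Assertion (ii) follows from 3.3 and 1.4. \qed

\medskip

{\bf Remark.}~For two parabolic subalgebras, 3.3 and 3.4 (ii) reduce to the two
inequalities of [18] recalled in 1.5.

The complexity cannot be omitted. Let $\fa$ be the abelian nilpotent radical of
the parabolic subalgebra of $\mathfrak{sl}_{2n}$ with two blocks of size $n$. It
is $B_{+}$-stable, so it is its own generic initial subalgebra. Hence
$F(\fa)=\h$, $d(\h,E_{\Pi})=n$ and $c(\fa)=n^{2}-n$. As $\chi(\fa)=n^{2}$, the
first inequality of (i) is an equality.

\bigskip

{\bf 4.~A formula for the index}

\bigskip

{\bf 4.1.}~We equip $\fd=\g\times\g$ with the nondegenerate invariant form
$$
\langle(X,Y),(X',Y')\rangle=\kappa(X,X')-\kappa(Y,Y').
$$
To an induced-symmetric subalgebra $\fa=\fl^{\theta}\oplus\fu$ we attach the
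subalgebra
$$
L(\fa)=\{(X+Y,\theta X+Y')\,;\ X\in\fl,\ Y,Y'\in\fu\}
$$
of $\fd$. Here a presentation $(\fl,\fu,\theta)$ of $\fa$ is fixed, and we
transport it when we conjugate $\fa$. The subalgebra $L(\fa)$ is isotropic and of
dimension $\dim\g$, so it is its own orthogonal in $\fd$. Since $\theta^{2}=1$,
it is stable under the exchange of the two factors. The orthogonal $\fa^{\perp}$
of $\fa$ in $\g$ is the sum of $\fu$ and of the $(-1)$-eigenspace of $\theta$.
Therefore
\begin{equation}
L(\fa)=\{(X,X)\,;\ X\in\fa\}\oplus\{(X,-X)\,;\ X\in\fa^{\perp}\}.\tag{1}
\end{equation}

\medskip

{\bf 4.2.~Lemma.}~{\em Let $\fa$ be induced-symmetric, and let
$\Gamma\subset\h\times\h$ be the graph of $\sigma_{F(\fa)}$. There is a conjugate
$L'$ of $L(\fa)$ under $G\times G$ which contains $\Gamma$ and satisfies
$$
\lim_{t\to\infty}\big(\rho(t),\rho(t)\big)L'=\Gamma\oplus(\fn_{+}\times\fn_{+}).
$$}

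{\em Proof.}~Place $\fa$ as in 2.5. Let $\dot{w}$ be a representative of $w_{S}$
in the connected subgroup with Lie algebra $\fs_{S}$. It normalizes $\fl_{P}$ and
$\fu_{P}$. Put $\theta'=\dot{w}\circ\theta$ and $L'=(1,\dot{w})L(\fa)$. By Lemma
2.5, $\theta'$ induces $\sigma_{F(\fa)}$ on $\h$, so that
$$
L'=\Gamma\oplus(\fu_{P}\times\fu_{P})\oplus
\bigoplus_{\alpha\in R^{P}}\Bbbk\,(X_{\alpha},\theta'X_{\alpha}).
$$
The same lemma shows that $\theta'$ changes the sign of every root of $R^{P}$.
The line spanned by $(X_{\alpha},\theta'X_{\alpha})$ thus tends to
$\Bbbk(X_{\alpha},0)$ if $\alpha$ is positive, and to $\Bbbk(0,\theta'X_{\alpha})$
if $\alpha$ is negative. These limits span $\g^{R_{+}^{P}}\times\g^{R_{+}^{P}}$.
\qed

\medskip

{\bf 4.3.~Proposition.}~{\em Let $\fa_{1},\fa_{2}$ be induced-symmetric. For
every $\gamma\in G\times G$, we have
$$
\dim\big(L(\fa_{1})\cap\gamma L(\fa_{2})\big)\geqslant D(\fa_{1},\fa_{2}).
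$$}

{\em Proof.}~We may replace each $L(\fa_{i})$ by a conjugate $L_{i}$. For $L_{1}$
we take the subalgebra given by 4.2. For $L_{2}$ we take the subalgebra given by
4.2, conjugated on both factors by a representative of $w_{0}$. Then $L_{1}$ and
$L_{2}$ contain the graphs $\Gamma_{1}$ and $\Gamma_{2}$ of $\sigma_{F(\fa_{1})}$
and $\sigma_{w_{0}F(\fa_{2})}$. The closures of their orbits under $H\times H$
contain, respectively,
$$
\Gamma_{1}\oplus(\fn_{+}\times\fn_{+})\quad\text{and}\quad
\Gamma_{2}\oplus(\fn_{-}\times\fn_{-}).
$$
These two spaces and $\h\times\h$ together span $\fd$. This being an open
condition, there exists $\tau_{0}\in H\times H$ such that
$$
L_{1}+(\h\times\h)+\tau_{0}L_{2}=\fd .
$$
Let $N_{i}$ be the normalizer of $L_{i}$ in $G\times G$. Its Lie algebra contains
$L_{i}$. The product map $N_{1}\times(H\times H)\times N_{2}\to G\times G$
therefore has a surjective differential at $(1,\tau_{0},1)$, and its image is
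dense.

If $\gamma=\nu_{1}\tau\nu_{2}$ lies in this image, then
$$
L_{1}\cap\gamma L_{2}=\nu_{1}(L_{1}\cap\tau L_{2})\supset
\nu_{1}(\Gamma_{1}\cap\Gamma_{2}),
$$
because $\tau$ fixes $\h\times\h$ pointwise. By 1.4, the dimension of
$\Gamma_{1}\cap\Gamma_{2}$ is $D(\fa_{1},\fa_{2})$. So the inequality holds on a
dense subset of $G\times G$. As it is a closed condition, it holds everywhere.
\qed

\medskip

{\bf 4.4.~Theorem.}~{\em Let $\fa_{1},\fa_{2}$ be induced-symmetric subalgebras
of $\g$, and put $F_{1}=F(\fa_{1})$ and $F_{2}=w_{0}F(\fa_{2})$. If $\fa_{1}$ and
$\fa_{2}$ are in general position, then
$$
\chi(\fa_{1}\cap\fa_{2})+\codim(\fa_{1}+\fa_{2})=
\ell+\dim F_{1}+\dim F_{2}-2\dim(F_{1}+F_{2}).
$$
In any position, the left-hand side is at least equal to the right-hand side.}

\smallskip

{\em Proof.}~The right-hand side is $D=D(\fa_{1},\fa_{2})$. Both subalgebras are
spherical by 2.5, so in general position the inequality $\leqslant$ is Theorem
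3.3. It is thus enough to prove the last assertion.

Put $\fq=\fa_{1}\cap\fa_{2}$, $j=\codim(\fa_{1}+\fa_{2})$, $L_{i}=L(\fa_{i})$ and
$I=L_{1}\cap L_{2}$. By (1), we have
$$
I=\{(X,X)\,;\ X\in\fq\}\oplus\{(X,-X)\,;\ X\in(\fa_{1}+\fa_{2})^{\perp}\}.
$$
Call the first summand $\Delta$. It has codimension $j$ in $I$.

Let $f\in\fq^{*}$. Choose $Y\in\g$ such that $f=\kappa(Y,\cdot)|\fq$, and put
$z=(Y,-Y)$. Let $\mathcal{O}=\Bbbk[[s]]$. The inequality of 4.3 is expressed by
the vanishing of minors which are regular functions on $G\times G$. It therefore
holds for the $\Bbbk((s))$-point $\exp(s\ad z)$. Consequently
$$
M=\{y\in L_{2}\otimes\mathcal{O}\,;\ \exp(s\ad z)\,y\in L_{1}\otimes\mathcal{O}\}
$$
has rank at least $D$. The quotient of $L_{2}\otimes\mathcal{O}$ by $M$ is
torsion-free. So the reduction $M_{0}$ of $M$ modulo $s$ is a subspace of $I$ of
dimension at least $D$.

Let $y=y_{0}+sy_{1}+\cdots$ be in $M$, and let $x\in I$. Since $L_{1}$ is
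isotropic, we have $\langle x,\exp(s\ad z)y\rangle=0$. The coefficient of $s$ in
this identity is
$$
\langle x,y_{1}\rangle+\langle x,[z,y_{0}]\rangle=0 .
$$
The first term vanishes, since $x$ and $y_{1}$ belong to the isotropic space
$L_{2}$. By invariance of the form, we obtain
$$
\langle z,[y_{0},x]\rangle=0\quad\text{for all }y_{0}\in M_{0}\text{ and }x\in I.
$$

Now $M_{0}\cap\Delta$ has dimension at least $D-j$. If $y_{0}=(X,X)$ belongs to
it and $x=(X',X')$ with $X'\in\fq$, the last identity reads $2f([X,X'])=0$. Thus
$X\in\fq^{(f)}$. This shows that $\dim\fq^{(f)}\geqslant D-j$ for every $f$. \qed

\medskip

{\bf Remark.}~Subalgebras of $\fd$ equal to their own orthogonal were studied by
Delorme [2], in whose classification involutions of Levi subalgebras already
appear. Their orbits and intersections were studied by Evens and Lu [6] and by Lu
and Yakimov [12], in connection with Poisson homogeneous spaces. Proposition 4.3
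is of the same kind as their results. The passage from 4.3 to 4.4 is modelled on
the linearization of a Poisson structure at one of its zeros.

\medskip

{\bf 4.5.~Corollary.}~{\em Let $\fa$ be an induced-symmetric subalgebra of $\g$.
With the notation of 2.5, we have $\chi(\fa)=d(E_{S}\oplus V,E_{\Pi})$.}

\smallskip

{\em Proof.}~Take $\fa_{2}=\g$ in 4.4. \qed

\medskip

{\bf 4.6.~Corollary.}~{\em Let $\fk$ be the fixed subalgebra of an involution
$\theta$ of $\g$, and let $T\subset\Pi$.

{\em (i)} There is an automorphism $\iota$ of the Dynkin diagram such that
$F(\fk)=\h^{\iota}$, and we have $\chi(\fk,\fp_{T})=d(\h^{\iota},E_{T})$.

{\em (ii)} If $\theta$ is inner, then
$\chi(\fk,\fa)+\delta(\fk,\fa)=\chi(\fa)$ for every induced-symmetric subalgebra
$\fa$. In particular, a parabolic subalgebra has the same index as its
intersection with a general conjugate of $\fk$.}

\smallskip

{\em Proof.}~(i) By Lemma 2.5, $\iota=-\sigma_{F(\fk)}$ preserves $R_{+}$. So it
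is a diagram automorphism, and its fixed space is $F(\fk)$. It commutes with
$w_{0}$, so $F(\fk)$ is $w_{0}$-stable. We have $F(\fp_{T})=E_{T}$, and
$\delta(\fk,\fp_{T})=0$ because $\fk$ is spherical. Now apply 4.4.

(ii) If $\theta$ is inner, then $\sigma_{F(\fk)}=w_{S}\theta$ belongs to the Weyl
group. As it maps $R_{+}$ onto $R_{-}$, it equals $w_{0}$. Hence
$F(\fk)=E_{\Pi}=F(\g)$, and 4.4 gives the same value for the pairs $(\fk,\fa)$
and $(\g,\fa)$. \qed

\medskip

{\bf 4.7.}~We compare Theorem 4.4 with earlier results, and indicate its limits.

1) Take $\fa_{1}=\fp_{T}$ and $\fa_{2}=\fb_{-}\oplus\g^{R_{+}^{S}}$. Their sum is
$\g$, so the corresponding double coset is open in $G$. We have $F_{1}=E_{T}$ and
$F_{2}=E_{S}$, and 4.4 gives $\chi(\g_{S,T})=d(E_{S},E_{T})$. This is Joseph's
theorem [9]. The proof above constructs no invariant.

2) Take $\fk=\mathfrak{sp}_{2m}$ in $\g=\mathfrak{sl}_{2m}$, with $m\geqslant2$.
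Then $\iota=1$, and 4.6 (i) gives $\chi(\fk,\fp_{T})=\card\mathcal{K}(T)$. Thus
the stabilizer in $\mathfrak{sp}_{2m}$ of a general flag with successive
quotients of dimensions $a_{1},\dots,a_{r}$ has index $\sum[a_{i}/2]$. These
stabilizers were studied by Duflo, Khalgui and Torasso in [5].

3) The formula of 4.4 does not extend to all spherical subalgebras. The diagonal
$\fa=\mathfrak{sl}_{2}$ is spherical in $\g=(\mathfrak{sl}_{2})^{3}$. We have
$F(\fa)=\h$ and $D(\fa,\g)=3$, whereas $\chi(\fa)=1$. For spherical subalgebras
which are not induced-symmetric, we prove only the inequality 3.3.

\bigskip

{\bf 5.~On the dimension of Frobenius subalgebras}

\bigskip

{\bf 5.1.}~A Lie algebra is Frobenius if its index is zero. It is
quasi-Frobenius if it carries a nondegenerate $2$-cocycle with values in $\Bbbk$.
The first property implies the second. In this section the subalgebras of $\g$
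need not be algebraic.

\medskip

{\bf Proposition.}~{\em Let $\fa$ be a subalgebra of $\g$, and let $S$ be the
subset of $\Pi$ given by 2.2. Suppose that there are $f\in\fp_{S}^{*}$ and a
nonzero semisimple element $x\in\fs_{S}\cap\fp_{S}^{(f)}$ such that $\Phi_{f}$ is
nondegenerate on $[x,\fp_{S}]$. Then $\fa$ is not quasi-Frobenius.}

\smallskip

{\em Proof.}~After conjugation, we may assume that $\fa_{0}=\ini(\fa)$ is as in
2.2 (i). It is an ideal of $\fp_{S}$ containing the semisimple element $x$, so
$[x,\fa_{0}]=[x,\fp_{S}]$. The form $f$ vanishes on this space.

Let $\mathcal{O}=\Bbbk[[s]]$, and put
$$
\mathcal{A}=\rho(s^{-1})\big(\fa\otimes\Bbbk((s))\big)\cap(\g\otimes\mathcal{O}).
$$
This is a Lie algebra over $\mathcal{O}$, free as a module, and
$\mathcal{A}/s\mathcal{A}=\fa_{0}$. By Whitehead's lemma,
$H^{2}(\fs_{S},\fa_{0})=0$. So the inclusion $\fs_{S}\subset\fa_{0}$ lifts
successively to all the quotients $\mathcal{A}/s^{n}\mathcal{A}$. We obtain a
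homomorphism of Lie $\Bbbk$-algebras $\varphi:\fs_{S}\to\mathcal{A}$.

Put $y=\varphi(x)$. As $x$ is a semisimple element of the semisimple algebra
$\fs_{S}$, the operator $\ad y$ is annihilated by a polynomial over $\Bbbk$ with
simple roots. Hence $\mathcal{A}=\ker(\ad y)\oplus[y,\mathcal{A}]$, and the
second summand reduces to $[x,\fa_{0}]$ modulo $s$. Lift $f|\fa_{0}$ to a linear
form $f'$ on $\mathcal{A}$ which vanishes on $[y,\mathcal{A}]$. Then $\Phi_{f'}$
is nondegenerate on $[y,\mathcal{A}]$, since this is true modulo $s$.

Let $\mathbb{K}$ be an algebraic closure of $\Bbbk((s))$. The algebra
$\fa'=\mathcal{A}\otimes\mathbb{K}$ is isomorphic to $\fa\otimes\mathbb{K}$.
Suppose that it carries a nondegenerate cocycle $\omega$, and let $\fc$ be the
central extension of $\fa'$ by $\mathbb{K}z$ defined by $\omega$. Some linear
form on $\fc$ then has stabilizer $\mathbb{K}z$. We show that this is impossible.

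By Whitehead's lemma again, $\varphi$ lifts to $\fc$. Let $y'$ be the image of
$x$ under this lift. It is not a multiple of $z$. The operator $\ad y'$ is
diagonalizable, and $[y',\fc]$ maps isomorphically onto $[y,\fa']$. Let
$\mathcal{Y}\subset\fc^{*}$ be the annihilator of $[y',\fc]$. The stabilizer of
every element of $\mathcal{Y}$ contains $z$ and $y'$.

The pullback $f''$ of $f'$ lies in $\mathcal{Y}$, and $\Phi_{f''}$ is
nondegenerate on $[y',\fc]$. This gives $\fc.f''+\mathcal{Y}=\fc^{*}$. So the map
$\operatorname{Aut}(\fc)\times\mathcal{Y}\to\fc^{*}$ has a surjective
differential at $(1,f'')$, and its image is dense. It follows that
$\chi(\fc)\geqslant2$, which is the desired contradiction. \qed

\medskip

{\bf 5.2.~Theorem.}~{\em Every quasi-Frobenius subalgebra of $\mathfrak{sp}_{2n}$
has dimension at most $n(n+1)$. This value is attained by the Borel subalgebras,
which are Frobenius.}

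\smallskip

{\em Proof.}~Here $w_{0}=-1$, so $E_{\Pi}=\h$ and $d(F,E_{\Pi})=\dim F$ for every
$F$. By 4.5, we have $\chi(\fb_{+})=0$, and $\dim\fb_{+}=n(n+1)$.

Let $\fa$ be quasi-Frobenius, and let $S$ be given by 2.2. If $S=\emptyset$, then
$\fa$ has the same dimension as a subalgebra of $\fb_{+}$, and we are done.
Suppose that $S\neq\emptyset$.

Put $\fp=\fp_{S}$ and $\fp'=\fs_{S}\oplus\fu_{S}$, and let $j$ be the codimension
of $\fp'$ in $\fp$. Both subalgebras are induced-symmetric. For $\fp'$, the
involution is $-1$ on the centre of $\fl_{S}$, which has dimension $j$. By 4.5,
$$
\chi(\fp)=\dim E_{S}>0\ ,\quad\chi(\fp')=\chi(\fp)+j .
$$

Panyushev proved in [15] that the generic coadjoint stabilizer of a seaweed
subalgebra of $\mathfrak{sp}_{2n}$ is the Lie algebra of a torus. So there is
$f\in\fp^{*}$ such that $\fp^{(f)}$ has dimension $\chi(\fp)$, is commutative,
and consists of semisimple elements. From 1.1 b) we get
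$$
\chi(\fp)+j=\chi(\fp')\leqslant j+\dim(\fp'\cap\fp^{(f)}),
$$
and hence $\fp^{(f)}\subset\fp'$.

Let $x$ be a nonzero element of $\fp^{(f)}$. Conjugating $x$ and $f$ by the
parabolic subgroup, we may assume that $x\in\fl_{S}\cap\fp'=\fs_{S}$. The
centralizer of $x$ in $\fp$ and the space $[x,\fp]$ are complementary, and they
are orthogonal for $\Phi_{f}$. The centralizer contains $\fp^{(f)}$, which is
commutative. Thus $\Phi_{f}$ is nondegenerate on $[x,\fp]$, and this contradicts
5.1. \qed

\medskip

{\bf 5.3.~Corollary.}~{\em Every solution $r\in\bigwedge^{2}\mathfrak{sp}_{2n}$
of the classical Yang--Baxter equation has rank at most $n(n+1)$.}

\smallskip

{\em Proof.}~The image of $r$, viewed as a linear map from
$\mathfrak{sp}_{2n}^{*}$ to $\mathfrak{sp}_{2n}$, is a quasi-Frobenius subalgebra
[4]. \qed

\medskip

{\bf Remark.}~Panyushev conjectured ([16], Conjecture 7.1 (i)) that the largest
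dimension of a Frobenius subalgebra of a simple Lie algebra is attained by a
parabolic subalgebra. Theorem 5.2 proves this in type $C$. Proposition 5.1 holds
in every type, but we do not obtain the conjecture in general. In the orthogonal
and exceptional types, a parabolic subalgebra can have a generic stabilizer which
is not toral ([5], [13]), and then the hypothesis of 5.1 need not be satisfied.

\vspace{5mm}

{\bf Bibliography}

\medskip

[1]~{\sc Brion M.}, Vers une g\'{e}n\'{e}ralisation des espaces sym\'{e}triques,
{\em J. of Algebra}, 134, 1990, p. 115-143.

[2]~{\sc Delorme P.}, Classification des triples de Manin pour les alg\`{e}bres
de Lie r\'{e}ductives complexes, {\em J. of Algebra}, 246, 2001, p. 97-174.

[3]~{\sc Dergachev V., Kirillov A.}, Index of Lie algebras of seaweed type, {\em
J. of Lie Theory}, 10, 2000, p. 331-343.

[4]~{\sc Drinfeld V.G.}, Constant quasiclassical solutions of the Yang--Baxter
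quantum equation, {\em Soviet Math. Dokl.}, 28, 1983, p. 667-671.

[5]~{\sc Duflo M., Khalgui M.S., Torasso P.}, Alg\`{e}bres de Lie
quasi-r\'{e}ductives, {\em Transform. Groups}, 17, 2012, p. 417-470.

[6]~{\sc Evens S., Lu J.-H.}, On the variety of Lagrangian subalgebras, II, {\em
Ann. Sci. \'{E}cole Norm. Sup.}, 39, 2006, p. 347-379.

[7]~{\sc Galligo A.}, \`{A} propos du th\'{e}or\`{e}me de pr\'{e}paration de
Weierstrass, {\em Lecture Notes in Math.}, 409, Springer, 1974, p. 543-579.

[8]~{\sc Joseph A.}, A preparation theorem for the prime spectrum of a semisimple
Lie algebra, {\em J. of Algebra}, 48, 1977, p. 241-289.

[9]~{\sc Joseph A.}, On semi-invariants and index for biparabolic (seaweed)
algebras, I, {\em J. of Algebra}, 305, 2006, p. 487-515.

[10]~{\sc Knop F.}, Weylgruppe und Momentabbildung, {\em Invent. Math.}, 99,
1990, p. 1-23.

[11]~{\sc Kostant B.}, The cascade of orthogonal roots and the coadjoint
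structure of the nilradical of a Borel subgroup of a semisimple Lie group, {\em
Moscow Math. Journal}, 12, 2012, p. 605-620.

[12]~{\sc Lu J.-H., Yakimov M.}, Group orbits and regular partitions of Poisson
manifolds, {\em Comm. Math. Phys.}, 283, 2008, p. 729-748.

[13]~{\sc Moreau A., Baur K.}, Quasi-reductive (bi)parabolic subalgebras in the
reductive Lie algebras, {\em Ann. Inst. Fourier}, 61, 2011, p. 417-451.

[14]~{\sc Panyushev D.}, Inductive formulas for the index of seaweed Lie
algebras, {\em Moscow Math. Journal}, 1, 2001, p. 221-241.

[15]~{\sc Panyushev D.}, An extension of Ra\"{\i}s' theorem and seaweed
subalgebras of simple Lie algebras, {\em Ann. Inst. Fourier}, 55, 2005,
p. 693-715.

[16]~{\sc Panyushev D.}, The index of subalgebras and strange coadjoint orbits,
arXiv:2605.28796, 2026.

[17]~{\sc Popov V.L.}, Contraction of the actions of reductive algebraic groups,
{\em Math. USSR Sbornik}, 58, 1987, p. 311-335.

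[18]~{\sc Tauvel P., Yu R.W.T.}, Sur l'indice de certaines alg\`{e}bres de Lie,
{\em Ann. Inst. Fourier}, 54, 2004, p. 1793-1810.

[19]~{\sc Tauvel P., Yu R.W.T.}, {\em Lie algebras and algebraic groups},
Springer, 2005.

\end{document}
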